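\documentclass{article}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{A cyclic quotient singularity with only nonprojective crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a four-dimensional cyclic quotient singularity that has a
crepant resolution but no projective one. It follows that in every
dimension at least four there is a smooth, complete variety with nef
canonical bundle that has no smooth projective minimal model.
\end{abstract}

Let $G$ be a finite subgroup of $SL(n,\C)$. A crepant resolution of
$\C^{n}/G$ is a proper birational morphism $\pi: X \to \C^{n}/G$ from a
smooth variety such that $K_{X} = \pi^{*}K_{\C^{n}/G}$. For $n \leq 3$
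there is always a projective crepant resolution, namely the $G$-Hilbert
scheme \cite{BKR}. For $n \geq 4$ there may be no crepant resolution at
all, and one may ask whether a projective one exists whenever any one
does. For abelian $G$, this amounts to asking whether a lattice simplex
with a unimodular triangulation must have a regular unimodular
triangulation. Dais, Henk, and Ziegler constructed projective crepant
resolutions of all abelian quotients that are complete intersections
\cite{DHZ1}, and studied the general existence problem in \cite{DHZ2}.
Ohsugi and Hibi found a nine-dimensional polytope that has unimodular
triangulations, none of them regular \cite{OH}. It is not a simplex, and
the corresponding toric singularity is not a quotient singularity. As
far as we know, the question has remained open for quotients. Here we
answer it in the negative for every $n \geq 4$. Let $\zeta$ be a
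primitive $300$th root of unity, and let $G \subset SL(n,\C)$ be
generated by
\[
   \mathrm{diag}(\zeta^{85}, \zeta^{65}, \zeta^{93}, \zeta^{57}, 1, \ldots, 1).
\]
We prove that \emph{$\C^{n}/G$ has a crepant resolution, and that no
crepant resolution of $\C^{n}/G$ is projective}. The resolution is built
from monotone lattice paths, a technique that Kantor and Sarkaria
\cite{KS} and Santos and Ziegler \cite{SZ} developed for dilations of
empty tetrahedra. These authors also showed that such paths are forced
in second dilations, and we use a form of that observation. For standard
facts about toric varieties, see \cite{CLS}.

\vspace{10 pt}

We begin with $n = 4$. Let $T \subset \R^{3}$ be the tetrahedron with
vertices $(\pm 15, 0, -1)$ and $(0, \pm 25, 1)$, taken with respect to
the lattice
\[
   L = \{ (x,y,z) \in \Z^{3} \ : \ y \equiv 3x + 5z \pmod{10} \}.
\]
Its normalized volume is $30 \cdot 50 \cdot 2/10 = 300$. The lattice
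points on its bottom and top edges are
\[
\begin{array}{ll}
   a_{i} = (10i - 15, \, 0, \, -1), & 0 \leq i \leq 3, \\
   b_{j} = (0, \, 10j - 25, \, 1), & 0 \leq j \leq 5.
\end{array}
\]
The plane $z = 0$ meets $T$ in the rectangle
$R = [-\frac{15}{2}, \frac{15}{2}] \times [-\frac{25}{2}, \frac{25}{2}]$.
The remaining lattice points of $T$ lie in $R$, and form the set
\[
   S = \{ (x,y) \in \Z^{2} \ : \ |x| \leq 7, \ |y| \leq 12, \
   y \equiv 3x \pmod{10} \}.
\]
Add a fourth coordinate $h$, place $T$ in the hyperplane $h = 1$, and let
$\sigma$ be the cone over $T$, with lattice $N = L \times \Z$. The
vertices of $T$ generate a sublattice of index $300$ in $N$, and
\[
   (1,3,0,1) \, = \, \tfrac{1}{300}
   \left( 85 a_{3} + 65 a_{0} + 93 b_{5} + 57 b_{0} \right)
\]
has order $300$ in the quotient. Hence the affine toric variety of
$\sigma$ is $U = \C^{4}/G$. Toric crepant resolutions of $U$ correspond
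to unimodular triangulations of $T$, that is, to triangulations by
lattice tetrahedra of normalized volume one.

We now construct such a triangulation. The convex hull of $S$ is the
octagon $Q$ with vertices
\[
   \pm(7,11), \qquad \pm(4,12), \qquad \pm(-6,12), \qquad \pm(-7,9).
\]
It has area $330$, and ten points of $S$ lie on its boundary. Define
points of $S$ by $p_{0} = q_{0} = (0,0)$,
\[
\begin{array}{llll}
   p_{1} = (1,3), & p_{2} = (2,6), & p_{3} = (3,9), & p_{4} = (4,2), \\
   p_{5} = (5,5), & p_{6} = (6,8), & p_{7} = (7,11), & \\[6pt]
   q_{1} = (-3,1), & q_{2} = (-6,2), & q_{3} = (1,3), & q_{4} = (-2,4), \\
   q_{5} = (-5,5), & q_{6} = (2,6), & q_{7} = (-1,7), & q_{8} = (-4,8), \\
   q_{9} = (3,9), & q_{10} = (0,10), & q_{11} = (-3,11), & q_{12} = (-6,12),
\end{array}
\]
and $p_{-i} = -p_{i}$, $q_{-j} = -q_{j}$. The $p$-path
$p_{-7}, \ldots, p_{7}$ visits the columns of $S$ in order, and the
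$q$-path $q_{-12}, \ldots, q_{12}$ visits the rows in order. The lines
$y = 0$ and $y = 3x$ divide the plane into four closed sectors, and each
sector contains one of the four half-paths leaving the origin. No edge
of the $q$-path lies on either line, so the two paths meet only at common
vertices. We can therefore choose a triangulation of $Q$, with vertex
set $S$, that contains both paths. Each of its triangles has area $5$,
so there are $66$ of them. Form the following tetrahedra.
\begin{enumerate}
\item Join each segment $[a_{i}, a_{i+1}]$ to each edge of the path
$b_{0}, q_{-12}, \ldots, q_{12}, b_{5}$.
\item Join each segment $[b_{j}, b_{j+1}]$ to each edge of the path
$a_{0}, p_{-7}, \ldots, p_{7}, a_{3}$.
\item Join each triangle of $Q$ to $a_{0}$ or $a_{3}$, according as it
lies to the left or right of the $q$-path. Separately, join it to
$b_{0}$ or $b_{5}$, according as it lies below or above the $p$-path.
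\item The points $p_{7}, q_{12}, p_{-7}, q_{-12}$ cut the boundary of $Q$
into four arcs. Going counterclockwise from $p_{7}$, join the edges in
these arcs to $[a_{3}, b_{5}]$, $[a_{0}, b_{5}]$, $[a_{0}, b_{0}]$, and
$[a_{3}, b_{0}]$, respectively.
\end{enumerate}

To see that these tetrahedra triangulate $T$, take horizontal slices. At
height $0$ they give a triangulation of $R$. It consists of the
triangles of $Q$, the triangles joining each of the four arcs to a corner
of $R$, and the triangles joining each end of each path to a side of $R$.
The horizontal sides are divided into three segments and the vertical
sides into five. At height $-t$, for $0 < t < 1$, this figure is scaled
by $1-t$ and pulled apart along the $q$-path, with the left part moving
by $(-15t,0)$ and the right part by $(15t,0)$. The tetrahedra in (1)
fill the space between the two parts, giving three parallelograms along
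each edge of the $q$-path and three trapezoids at each end. At height
$t$ the same happens in the vertical direction, along the $p$-path, with
the tetrahedra in (2). Thus the tetrahedra cover $T$ and meet face to
face. There are
\[
   3 \cdot 26 + 5 \cdot 16 + 2 \cdot 66 + 10 \, = \, 300
\]
of them, so each is unimodular. We obtain a toric crepant resolution
$V \to U$. For every $n \geq 4$, its product with $\C^{n-4}$ is a crepant
resolution $\rho : V_{n} \to U_{n}$ of
$U_{n} = U \times \C^{n-4} = \C^{n}/G$.

\vspace{10 pt}

Next we show that $T$ has no regular unimodular triangulation. Suppose
it has one, and let $\Sigma$ be the corresponding subdivision of
$\sigma$. Regularity gives a strictly convex piecewise linear function
$\Psi$ on $\Sigma$. So for each cone $\tau \in \Sigma$ there is a linear
function $\ell$ such that $\ell \leq \Psi$ on $\sigma$, with equality
exactly on $\tau$. The vectors $a_{0}, a_{1}, b_{0}, b_{1} \in N$ are
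linearly independent, so after subtracting a linear function we may
assume that $\Psi$ vanishes at all four.

We claim that every row of $S$ contains a point $u$ such that
$\langle a_{0}, a_{1}, u \rangle$ is a cone of $\Sigma$. A unimodular
triangulation uses all lattice points, so $\langle a_{0}, a_{1} \rangle$
is in $\Sigma$. Take any point $s$ of the given row. For large integers
$k$, the lattice vector $s + k(a_{0} + a_{1})$ lies in a cone of $\Sigma$
that contains $\langle a_{0}, a_{1} \rangle$, and it is a nonnegative
integer combination of the generators of that cone. The function $z + h$
equals $1$ on this vector, $0$ on the $a_{i}$, $1$ on $S$, and $2$ on the
$b_{j}$. Hence the combination consists of a single point $u \in S$,
with coefficient one, together with some of the $a_{i}$. Since $y$
vanishes on the $a_{i}$, the points $u$ and $s$ are in the same row.
This proves the claim. The same argument, with $h - z$ and $x$ in place
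of $z + h$ and $y$, shows that every column contains a point $u$ such
that $\langle b_{0}, b_{1}, u \rangle$ is a cone of $\Sigma$.

Now let $v$ minimize $\Psi$ on $S$, and let $w$ minimize $\Psi$ on
$S \setminus \{v\}$. Suppose $|y(v) - y(w)| \geq 2$. Each row with
$|y| \leq 12$ is nonempty, since it meets the $q$-path, so we can choose
a row strictly between $v$ and $w$. Let $u$ be the point of that row
given by the claim, and let $\ell$ be a linear function as above for
$\langle a_{0}, a_{1}, u \rangle$. Since $\ell$ vanishes at $a_{0}$ and
$a_{1}$, it is a linear combination of $y$ and $z + h$. Its restriction
to $S$ is therefore an affine function of $y$ alone, and
\[
   \Psi(u) \, = \, \ell(u) \, \leq \, \max \{ \ell(v), \ell(w) \}
   \, < \, \max \{ \Psi(v), \Psi(w) \} \, = \, \Psi(w).
\]
As $u \neq v$, this contradicts the choice of $w$. So
$|y(v) - y(w)| \leq 1$, and using columns we find that
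$|x(v) - x(w)| \leq 1$. But the congruence $y \equiv 3x \pmod{10}$ has no
nonzero solution with $|x| \leq 1$ and $|y| \leq 1$. Hence $v = w$, a
contradiction.

\vspace{10 pt}

We must still exclude projective crepant resolutions that are not assumed
to be toric. We prove slightly more: if $f : Y \to U_{n}$ is an \'etale
morphism of varieties and $f(o) = 0$ for some point $o \in Y$, then $Y$
has no projective crepant resolution.

Suppose $\pi : X \to Y$ is one. Orbit closures in $U_{n}$ are normal and
contain $0$, so after shrinking $Y$ around $o$ we may assume that the
preimage of each of them is irreducible. Let
$V' = V_{n} \times_{U_{n}} Y$. Each orbit in $V_{n}$ is a trivial torus
bundle over an orbit in $U_{n}$, so each invariant prime divisor on
$V_{n}$ pulls back to a prime divisor on $V'$. Both $X$ and $V'$ are
crepant resolutions of $Y$, and a divisor that is exceptional over a
smooth variety has positive discrepancy. Hence $X$ and $V'$ are
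isomorphic in codimension one over $Y$.

The variety $Y$ has quotient singularities, so it is $\Q$-factorial.
Starting from any $\pi$-ample divisor $H$, we obtain a $\pi$-ample
divisor $A = k(H - \pi^{*}\pi_{*}H)$ supported on exceptional divisors,
for suitable $k > 0$. By the previous paragraph, the strict transform of
$A$ on $V'$ is the pullback of an invariant divisor $D$ on $V_{n}$.
Since $f$ is flat, we have
$\pi_{*}\OO_{X}(mA) = f^{*}\rho_{*}\OO_{V_{n}}(mD)$ for all $m \geq 0$.
Therefore
\[
   X \, \cong \, W \times_{U_{n}} Y, \qquad \mbox{where} \quad
   W = \Proj \bigoplus_{m \geq 0} H^{0}(V_{n}, \OO(mD)).
\]
Here $W$ is the toric variety of the normal fan of the polyhedron of $D$,
and it is projective and birational over $U_{n}$. All torus fixed points
of $W$ lie over $0$, so they are in the image of the \'etale map
$X \to W$. It follows that $W$ is smooth and crepant over $U_{n}$. The
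restriction of its fan to the face $\sigma$ is then the fan over a
regular unimodular triangulation of $T$, and we have shown that there is
none. Taking $Y = U_{n}$ completes the proof.

\vspace{10 pt}

The same proof gives infinitely many abelian examples in dimension four.
Let $m \geq 5$, and let $r$ be prime to $m$ with
$r \not\equiv \pm 1 \pmod{m}$. Take the tetrahedron with vertices
$(\pm 2m, 0, -1)$ and $(0, \pm 2m, 1)$, in the lattice defined by
$y \equiv rx \pmod{m}$. Its middle slice is a lattice square. Run the
$p$-path from corner to corner through the first and third quadrants, and
the $q$-path through the second and fourth. The tetrahedra of types
(1)--(3), with the paths not extended beyond the square, form a
unimodular triangulation. The congruence again has no nonzero solution
with $|x|, |y| \leq 1$, so no crepant resolution is projective. The group
has order $32m$. None of our examples is an isolated singularity, and we
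do not know whether there are isolated examples.

Finally, the local example has a global consequence: \emph{for every
$n \geq 4$ there is a smooth, complete $n$-dimensional variety $X$, with
$K_{X}$ nef and big, that is not birational to any smooth projective
variety with nef canonical bundle}. Let $G$ act on the first summand of
$\C^{4} \oplus \C^{n+1}$, and set $P = \PP(\C^{4} \oplus \C^{n+1})/G$. The
complement of the threefold $B = \PP(\C^{4})/G$ is a Zariski locally
trivial bundle over $\PP^{n}$ with fiber $U$. Its transition functions
lie in the torus, so replacing each fiber by $V$ gives a crepant
resolution of $P \setminus B$. Let $Y \subset P$ be the intersection of
four general members of a sufficiently ample linear system. By Bertini's
theorem, $Y$ is normal and irreducible, misses $B$, and meets the zero
section $\PP^{n}$ transversally, and its preimage $X$ in the resolution
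is smooth. Since $X$ is proper over $Y$, it is complete. By adjunction,
$K_{Y}$ is ample and $X \to Y$ is a crepant resolution. So $K_{X}$ is nef
and big, and $Y$ is the canonical model of $X$.

Since $n \geq 4$, there is a point $o$ of $Y$ on the zero section. Choose
a chart $\C^{4} \times \C^{n}$ of $\PP(\C^{4} \oplus \C^{n+1})$ centered at
$o$. By transversality, a general linear projection
$\C^{n} \to \C^{n-4}$ induces a $G$-equivariant map from the preimage of
$Y$ in this chart to $\C^{4} \times \C^{n-4}$ that is \'etale at the fixed
point $o$. Passing to invariants in the completed local rings shows that
a neighborhood of $o$ in $Y$ is \'etale over $U_{n}$, with $o$ mapping to
$0$. Hence $Y$ has no projective crepant resolution. Now suppose $X'$ is
smooth, projective, and birational to $X$, with $K_{X'}$ nef. The
basepoint-free theorem says that a nef and big canonical bundle on a
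smooth projective variety is semiample \cite[Theorem 3.3]{KM}. The
pluricanonical morphism $X' \to Y$ would then be a projective crepant
resolution, so no such $X'$ exists.

\end{document}
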